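\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The exact eigenvalue region of inexact triangular preconditioners\\ for double and multiple saddle-point linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider block tridiagonal saddle-point systems with any number of blocks, preconditioned by an inexact block triangular matrix. Given spectral intervals for the inner preconditioners and lower bounds for the diagonal blocks, we determine exactly which complex numbers can be eigenvalues of the preconditioned matrix. For double saddle-point systems we enclose the nonreal eigenvalues in an explicit circle about $1$. Its radius does not involve the eigenvectors, is smaller than $1$ even when the second and third diagonal blocks vanish, and is optimal in a range that we specify. We also obtain the optimal interval for the real eigenvalues. These results sharpen and extend the bounds of Bergamaschi, Ferronato and Mart\'inez. Finally, we prove that the eigenvalue region determines the worst-case asymptotic convergence factor of GMRES in the natural weighted norm, and that this factor is always smaller than $1$.
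\end{abstract}

\section{Introduction}

Consider a linear system with the double saddle-point matrix $\cA$, preconditioned by $\cP$, where
\begin{equation}\label{double}
\cA=\begin{bmatrix}A&B^T&0\\B&-D&C^T\\0&C&E\end{bmatrix},\qquad
\cP=\begin{bmatrix}\widehat A&B^T&0\\0&-\widehat S&C^T\\0&0&\widehat X\end{bmatrix}.
\end{equation}
Here $A$ is symmetric positive definite (SPD), and $D$ and $E$ are symmetric positive semidefinite. The SPD matrices $\widehat A$, $\widehat S$, $\widehat X$ approximate $A$, $\widetilde S=D+B\widehat A^{-1}B^T$ and $\widetilde X=E+C\widehat S^{-1}C^T$. Mixed discretizations of poroelasticity \cite{BFM} and PDE-constrained optimization \cite{BMPP1} lead to such systems. One would like to predict the spectrum of $\cA\cP^{-1}$ from the spectral intervals $[\gamma^A_{\min},\gamma^A_{\max}]$, $[\gamma^S_{\min},\gamma^S_{\max}]$, $[\gamma^X_{\min},\gamma^X_{\max}]$ of $\widehat A^{-1}A$, $\widehat S^{-1}\widetilde S$, $\widehat X^{-1}\widetilde X$, and from the smallest eigenvalues $\gamma^D_{\min}$, $\gamma^E_{\min}$ of $\widehat S^{-1}D$, $\widehat X^{-1}E$.

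The problem with two blocks was studied by Simoncini \cite{Sim}. For \eqref{double} with $D=0$ and $E=0$, Balani Bakrani et al.\ \cite{BBMH} placed the nonreal eigenvalues in the unit circle about $1$ and related the real ones to a cubic polynomial. The work closest to ours is that of Bergamaschi, Ferronato and Mart\'inez \cite{BFM}, who allow nonzero $D$ and $E$. Their Theorem~1 gives a radius smaller than $1$ that depends on the eigenvector. The a priori estimate drawn from it in their Remark~1 is
\begin{equation}\label{old}
|\lambda-1|^2\le 1-\gamma^D_{\min}.
\end{equation}
When $D$ is singular this is the unit circle again, however accurate the inner preconditioners are. Their Theorem~2 bounds the real eigenvalues, with upper limit $\gamma^A_{\max}+\gamma^S_{\max}+\gamma^X_{\max}$. Enclosures for related nonsymmetric preconditioners are given in \cite{SH,LH,ANS}. For SPD preconditioners the spectrum is real, and it has been analyzed through parameter-dependent polynomials, also for more than three blocks \cite{BMPP1,BMPP2}.

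In this work we determine the set $\Omega$ of all eigenvalues compatible with the above data, for any number of blocks and with no scaling assumption (Theorem~\ref{exact}). We then derive explicit bounds. Theorem~\ref{simple} replaces \eqref{old} by
\[
|\lambda-1|^2\le(1-\gamma^D_{\min})\bigl(1-\min\{\gamma^A_{\min},\gamma^E_{\min}\}\bigr).
\]
Theorem~\ref{radius} treats the harder case $\gamma^E_{\min}<\gamma^A_{\min}$, where the accuracy of the Schur complement approximations enters the radius. Theorem~\ref{real} gives the optimal real interval. The real part of $\Omega$ is generated by systems with $1\times1$ blocks, whereas Example~\ref{example} shows that the nonreal part is not. In Section~\ref{sec:gmres} we show that $\Omega$ governs the worst-case convergence of GMRES. In Section~\ref{sec:num} we evaluate the bounds on the poroelasticity data of \cite{BFM}.

\section{Eigenvalue analysis of the preconditioned matrix}\label{sec:eig}

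Fix $N\ge1$. Let $\cA$ be symmetric and block tridiagonal, with diagonal blocks $(-1)^kA_k$, $0\le k\le N$, and subdiagonal blocks $B_1,\dots,B_N$. Let $\cP$ be block upper bidiagonal, with diagonal blocks $(-1)^k\widehat S_k$ and superdiagonal blocks $B_k^T$, where each $\widehat S_k$ is SPD. Set
\[
E_k=\widehat S_k^{-1/2}A_k\widehat S_k^{-1/2},\qquad
R_k=(-1)^k\widehat S_k^{-1/2}B_k\widehat S_{k-1}^{-1/2},\qquad
\overline S_k=E_k+R_kR_k^*.
\]
Terms with an index out of range, such as $R_0$ and $R_{N+1}$, are omitted throughout.

The \emph{data} are intervals $I_k=[\alpha_k,\beta_k]\subset(0,\infty)$ and numbers $0\le e_k\le\alpha_k$, with $e_0=0$. A system is \emph{admissible} if
\begin{equation}\label{adm}
\sigma(\overline S_k)\subset I_k,\qquad E_k\succeq e_kI,\qquad k=0,\dots,N.
\end{equation}
For \eqref{double}, $I_0,I_1,I_2$ are the three intervals of the introduction, $e_1=\gamma^D_{\min}$ and $e_2=\gamma^E_{\min}$. We denote by $\Omega$ the union of the spectra of $\cA\cP^{-1}$ over all admissible systems of all sizes. Thus $\Omega$ is the smallest inclusion region that depends only on the data. We write
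\[
r_k^-=\alpha_k-e_k,\qquad r_k^+=\beta_k-e_k,\qquad \mu=1-\lambda,\qquad \rho=|\mu|^2 .
\]

Let $\cP_D=\operatorname{diag}(\widehat S_k)$, $J=\operatorname{diag}((-1)^kI)$, $\overline\cA=J\cP_D^{-1/2}\cA\cP_D^{-1/2}$ and $\overline\cP=J\cP_D^{-1/2}\cP\cP_D^{-1/2}$. The eigenproblem $\overline\cA x=\lambda\overline\cP x$ reads
\begin{equation}\label{eig}
R_kx_{k-1}+(E_k-\lambda I)x_k=\mu R_{k+1}^*x_{k+1},\qquad k=0,\dots,N.
\end{equation}
We may allow complex $R_k$ and Hermitian $E_k$ without changing $\Omega$. Indeed, replacing every block $Z$ by $\left[\begin{smallmatrix}\operatorname{Re}Z&-\operatorname{Im}Z\\ \operatorname{Im}Z&\operatorname{Re}Z\end{smallmatrix}\right]$ preserves \eqref{adm} and retains all eigenvalues.

We call a system \emph{scalar} if its blocks are real numbers. No rank conditions are imposed. The systems that we construct to prove optimality have square blocks, so an arbitrarily small perturbation makes them satisfy the rank and definiteness hypotheses of \cite{BFM}.

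\subsection{The exact region}

We begin with two lemmas. The first reduces the dimension.

\begin{Lemma}\label{compress}
The infimum $d(\zeta)$ of the smallest singular value $\sigma_{\min}(\overline\cA-\zeta\overline\cP)$ over all admissible systems is attained by a complex system whose $k$-th block has order at most $N+1-k$. The function $d$ is continuous, and $\Omega=\{\zeta:d(\zeta)=0\}$ is compact.
\end{Lemma}

\begin{proof}
Given an admissible system, take a unit vector $x$ minimizing $\|(\overline\cA-\zeta\overline\cP)x\|$, and unit vectors $v_k$ with $x_k\in\operatorname{span}v_k$. Put $V_N=\operatorname{span}v_N$ and $V_k=\operatorname{span}v_k+R_{k+1}^*V_{k+1}$, so that $\dim V_k\le N+1-k$. Let the columns of $U_k$ be an orthonormal basis of $V_k$, and set $E_k'=U_k^*E_kU_k$ and $R_k'=U_k^*R_kU_{k-1}$. Since $R_k^*V_k\subset V_{k-1}$, we have $R_k'R_k'^*=U_k^*R_kR_k^*U_k$. Hence the new system is admissible.

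Its pencil is $U^*(\overline\cA-\zeta\overline\cP)U$ with $U=\operatorname{diag}(U_k)$. As $x$ is in the range of $U$, the smallest singular value has not increased. The admissible systems of these bounded sizes form a compact set on which $\det\overline\cP=1$, and the remaining claims follow.
\end{proof}

The second lemma solves an interpolation problem. For $r\in[r_k^-,r_k^+]$ and $P,Q\ge0$, define
\[
H_k(r,P,Q)=\max\Bigl\{P\sqrt{(r_k^+-r)\,\omega}+Q\sqrt{r_k^+(1-\omega)}\ :\ 0\le\omega\le1,\ \ r(1-\omega)\ge r_k^-\Bigr\}.
\]

\begin{Lemma}\label{interp}
Let $a,b\in\C^n$ and $y,w\in\C^m$ with $\|y\|=1$. Let $r=\|a\|^2$ and $h=\|w-(y^*w)y\|$, and let $P$ and $Q$ be the lengths of the projections of $b$ onto $\operatorname{span}a$ and onto its orthogonal complement. If a matrix $L$ satisfies
\[
L^*y=a,\qquad Lb=w,\qquad \sigma(LL^*)\subset[r_k^-,r_k^+],
\]
then $r\in[r_k^-,r_k^+]$, $y^*w=a^*b$ and $h\le H_k(r,P,Q)$. Conversely, if these three conditions hold, $m=2$ and $n\ge3$, then such an $L$ exists.
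\end{Lemma}

\begin{proof}
We drop the index $k$. In the first statement, only the bound on $h>0$ needs proof. Write $w=(y^*w)y+hy'$, and let $a'=L^*y'$. Let $c$ and $l$ be the lengths of the projections of $a'$ onto $\operatorname{span}a$ and its complement. Then $h=a'^*b\le cP+lQ$.

The Gram matrix of $a,a'$ is a compression of $LL^*$. Up to a diagonal unitary similarity it equals
\[
G=\begin{bmatrix}r&\sqrt r\,c\\ \sqrt r\,c&c^2+l^2\end{bmatrix}.
\]
The $(1,1)$ entry of $(r^+I-G)(G-r^-I)\succeq0$ gives $rc^2\le(r^+-r)(r-r^-)$. If $r=0$ or $r=r^+$, then $c=0$ and $l^2\le r^+$, and we take $\omega=0$. Otherwise $c^2=(r^+-r)\omega$ with $\omega\ge0$ and $r(1-\omega)\ge r^-$, and $\det(r^+I-G)\ge0$ gives $l^2\le r^+(1-\omega)$. In both cases $h\le H$.

For the converse, let $c^2=(r^+-r)\omega$ and $l^2=r^+(1-\omega)$ with $\omega$ feasible. Then $G$ has trace $r^++r(1-\omega)$ and determinant $r^+r(1-\omega)$. Its eigenvalues $r^+$ and $r(1-\omega)$ therefore lie in $[r^-,r^+]$. By continuity we can choose a feasible $\omega$ and $\theta\in[0,1]$ with $cP+\theta lQ=h$.

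Take a unit vector $y'\perp y$ with $w=(y^*w)y+hy'$. Take orthonormal $u_1,u_2,u_3$ with $a\in\operatorname{span}u_1$ and $b=Pu_1+Qu_2$. With $a'=cu_1+l(\theta u_2+\sqrt{1-\theta^2}\,u_3)$, the matrix $L=ya^*+y'a'^*$ has the required properties.
\end{proof}

\begin{Theorem}\label{exact}
A number $\lambda\in\C$ belongs to $\Omega$ if and only if there are a nonzero vector $(\xi_0,\dots,\xi_N)\in\C^{N+1}$ and real numbers $\gamma_k\ge e_k$, $t_k\ge0$, $g_k\ge0$, with $t_0=g_0=0$ and $s_k:=\gamma_k+t_k^2+g_k^2\in I_k$, such that
\begin{align}
t_k\xi_{k-1}+(\gamma_k-\lambda)\xi_k&=\mu\,t_{k+1}\xi_{k+1},&&k=0,\dots,N,\label{scal}\\
|\mu\,\xi_{k+1}|\,g_{k+1}&\le H_k(s_k-e_k,P_k,Q_k),&&k=0,\dots,N-1.\label{height}
\end{align}
Here $P_k,Q_k\ge0$ are given by
\[
P_k=\frac{|t_k\xi_{k-1}+(\gamma_k-e_k)\xi_k|}{\sqrt{s_k-e_k}},\qquad
Q_k^2=|\xi_{k-1}|^2+(\gamma_k-e_k)|\xi_k|^2-P_k^2,
\]
with $P_k=0$ if $s_k=e_k$. Every point of $\Omega$ is an eigenvalue of a real admissible system with blocks of order $4$.
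\end{Theorem}

\begin{proof}
Let $x\ne0$ solve \eqref{eig}. Write $x_k=\xi_kv_k$ with unit vectors $v_k$, choosing their phases successively so that $t_k:=v_k^*R_kv_{k-1}\ge0$. Put
\[
\gamma_k=v_k^*E_kv_k,\qquad g_k=\|R_k^*v_k-t_kv_{k-1}\|.
\]
Then $s_k=v_k^*\overline S_kv_k\in I_k$, and multiplying \eqref{eig} by $v_k^*$ gives \eqref{scal}. With $F_k=(E_k-e_kI)^{1/2}$, apply Lemma~\ref{interp} to
\[
L=[R_k\ \ F_k],\qquad y=v_k,\qquad a=(R_k^*v_k;F_kv_k),\qquad b=(x_{k-1};F_kx_k).
\]
We have $LL^*=\overline S_k-e_kI$, $\|a\|^2=s_k-e_k$, $P=P_k$ and $Q=Q_k$. By \eqref{eig}, $Lb=(\lambda-e_k)x_k+\mu R_{k+1}^*x_{k+1}$. The component of this vector orthogonal to $v_k$ has length $|\mu\xi_{k+1}|g_{k+1}$, which proves \eqref{height}.

Conversely, suppose that \eqref{scal} and \eqref{height} hold. Fix an orthonormal basis $v,v'$ of $\C^2$ and a unit vector $o\in\C^3$. Put $x_k=\xi_kv$, $z_k=t_kv+g_kv'$ and $o_k=\sqrt{\gamma_k-e_k}\,o$. For each $k$ consider
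\[
y=v,\qquad a=(z_k;o_k),\qquad b=(x_{k-1};\xi_ko_k),\qquad w=(\lambda-e_k)x_k+\mu\xi_{k+1}z_{k+1},
\]
omitting the first components of $a$ and $b$ when $k=0$. Then $\|a\|^2=s_k-e_k$, and \eqref{scal} says that $y^*w=a^*b$. Condition \eqref{height} is the required bound on $h$; for $k=N$ we have $h=0$.

Lemma~\ref{interp} provides a matrix $L=[R_k\ \ F_k]$. Set $E_k=e_kI+F_kF_k^*$. The resulting system is admissible, with $R_k^*v=z_k$ and $F_k^*v=o_k$. Consequently $Lb=w$ is the $k$-th equation of \eqref{eig}. Passing to real form doubles the block size.
\end{proof}

Equation \eqref{scal} alone is a pencil version of the block numerical range \cite{TW}. Condition \eqref{height} is what makes the inclusion an equality: it measures how far $\gamma_k+t_k^2$ may fall below $\alpha_k$.

\subsection{Complex eigenvalues}

In what follows, $\xi_k,\gamma_k,t_k,s_k$ are attached to an eigenvector as in the proof of Theorem~\ref{exact}. The first bound groups the even and the odd blocks, in the spirit of the red--black ordering of SOR theory \cite{Young}. It extends the inner product arguments of \cite{Sim,BBMH,BFM}.

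\begin{Theorem}\label{simple}
Every nonreal $\lambda\in\Omega$ satisfies $|\lambda-1|<1$ and
\begin{equation}\label{product}
|\lambda-1|^2\le\bigl(1-\min\{\alpha_0,e_2,e_4,\dots\}\bigr)\bigl(1-\min\{e_1,e_3,\dots\}\bigr).
\end{equation}
If one of the two factors is not positive, then $\Omega\subset\R$.
\end{Theorem}

\begin{proof}
Put $c_k=x_k^*R_kx_{k-1}$, with $c_0=c_{N+1}=0$. By \eqref{eig}, $c_k=(1-\gamma_k-\mu)\|x_k\|^2+\mu\,\overline{c_{k+1}}$. With $w_k=\rho^{\lfloor k/2\rfloor}\|x_k\|^2$, repeated substitution in $c_0=0$ yields
\[
\sum_{k\text{ even}}(1-\gamma_k-\mu)w_k+\sum_{k\text{ odd}}\bigl(\mu(1-\gamma_k)-\rho\bigr)w_k=0 .
\]
Since $1$ and $\mu$ are linearly independent over $\R$,
\begin{equation}\label{balance}
\sum_{k\text{ even}}w_k=\sum_{k\text{ odd}}(1-\gamma_k)w_k,\qquad
\sum_{k\text{ even}}(1-\gamma_k)w_k=\rho\sum_{k\text{ odd}}w_k .
\end{equation}
If all weights of one parity vanished, then so would the others. Hence $\rho$ is the product of the weighted means of $1-\gamma_k$ over even and over odd $k$, and both means are positive. Since $\gamma_0\ge\alpha_0$, this gives \eqref{product} and the last assertion.

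If $\rho=1$, then $E_kx_k=0$ for all $k$, and in particular $x_0=0$. If $x_0,\dots,x_{k-1}$ vanish, then \eqref{eig} gives $R_k^*x_k=0$, so $\overline S_kx_k=0$ and $x_k=0$. Thus $x=0$, a contradiction.
\end{proof}

For the rest of this subsection $N=2$. We first describe the scalar systems.

\begin{Lemma}\label{scalar}
Consider a scalar system with $E_0=1-\delta$, $E_1=1-f_1$, $E_2=1-f_2$, where $\delta<f_2$, and write $r_k=R_k^2$. A nonreal $\lambda$, with $\tau=\operatorname{Re}\mu$, is an eigenvalue if and only if
\begin{equation}\label{r1r2}
r_1=\frac{X(\rho-2\tau\delta+\delta^2)}{\rho},\quad
r_2=\frac{W(\rho-2\tau f_2+f_2^2)}{\rho},\quad\text{where}\quad
X=\frac{f_1f_2-\rho}{f_2-\delta},\quad W=\frac{\rho-f_1\delta}{f_2-\delta}.
\end{equation}
For all real $\tau$ and all $\rho>0$ with $XW\ne0$, the expressions \eqref{r1r2} satisfy
\begin{gather}
\frac{f_2r_1}{f_1f_2-\rho}-\frac{\delta r_2}{\rho-f_1\delta}+\frac{\delta f_2}{\rho}=1,\label{id1}\\
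r_1+r_2=f_1+f_2-2\tau-\delta\,\frac{f_1f_2-\rho}{\rho}.\label{id2}
\end{gather}
\end{Lemma}

\begin{proof}
The characteristic equation is $\mu-f_1+\mu r_1/(\mu-\delta)+\mu r_2/(\mu-f_2)=0$. With $X=\rho r_1/|\mu-\delta|^2$ and $W=\rho r_2/|\mu-f_2|^2$ it becomes
\[
(X+W-f_1)+\mu\bigl(1-(\delta X+f_2W)/\rho\bigr)=0.
\]
This is equivalent to $X+W=f_1$ and $\delta X+f_2W=\rho$, that is, to \eqref{r1r2}. Equation \eqref{id1} follows from the identity
\begin{equation}\label{elim}
f(\rho-2\tau\delta+\delta^2)-\delta(\rho-2\tau f+f^2)=(f-\delta)(\rho-\delta f)
\end{equation}
with $f=f_2$. Equation \eqref{id2} follows from $\delta^2X+f_2^2W=f_2\rho-\delta(f_1f_2-\rho)$.
\end{proof}

We now assume
\begin{equation}\label{hyp}
1\in I_0\cap I_1\cap I_2,\qquad \alpha_0<1,\qquad e_1<\alpha_1,
\end{equation}
and set $\delta=1-\alpha_0$, $f_1=1-e_1$, $f_2=1-e_2$. For the actual extreme eigenvalues, the last condition in \eqref{hyp} holds whenever $B$ has full row rank.

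\begin{Remark}\label{easy}
If $e_2\ge\alpha_0$ and $e_1\le3/4$, then \eqref{product} is attained. Take the scalar system $E_0=\alpha_0$, $E_1=e_1$, $E_2=1$, $R_1^2=f_1$, $R_2=0$. Two of its eigenvalues satisfy $\mu^2-\delta\mu+\delta f_1=0$. They are nonreal because $0<\delta<4f_1$, and $|\mu|^2=\delta f_1$.
\end{Remark}

Suppose now that $e_2<\alpha_0$, that is, $\delta<f_2$. For $\gamma\in I_0$, let $\varrho(\gamma)$ be the largest real root $p$ of the quartic equation
\begin{equation}\label{quartic}
r_1^-(\gamma-e_2)\,p^2=(p+|1-\gamma|)^2(f_1f_2-p^2).
\end{equation}
After division by $p^2$, the right side is strictly decreasing on $(0,\sqrt{f_1f_2}\,]$, and it is negative beyond. Thus, for $p>0$, the left side is at most the right side exactly when $p\le\varrho(\gamma)$. Next define
\begin{equation}\label{Psi}
\Psi(\rho;f)=\frac{f\,r_1^-}{f_1f-\rho}-\frac{\delta(\beta_2-1+f)}{\rho-f_1\delta}+\frac{\delta f}{\rho},\qquad f_1\delta<\rho<f_1f .
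\end{equation}
This function decreases in $f$. Since $\beta_2\ge1$, it increases strictly in $\rho$, from $-\infty$ to $+\infty$. Let $\varrho_*>0$ be defined by $\Psi(\varrho_*^2;f_2)=1$, which is a cubic equation for $\varrho_*^2$, and put $\varrho_0=\min\{\varrho(\alpha_0),\varrho_*\}$. Then
\begin{equation}\label{floor}
\varrho_0^2>\max\{f_1\delta,\ f_2(1-\alpha_1)\},\qquad \varrho(1)^2=f_2(1-\alpha_1).
\end{equation}
Indeed, for $\gamma=\alpha_0$ the right side of \eqref{quartic} exceeds the left side at $p^2=f_1\delta$, because $r_1^-\le f_1$. It also does so at $p^2=f_2(1-\alpha_1)>0$, where $f_1f_2-p^2=f_2r_1^-$. If the latter point lies in the domain of $\Psi(\cdot\,;f_2)$, then $\Psi<1$ there.

\begin{Theorem}\label{radius}
Let $N=2$, and assume \eqref{hyp} and $e_2<\alpha_0$. Every nonreal $\lambda\in\Omega$ satisfies
\begin{equation}\label{main}
|\lambda-1|\le\varrho:=\max\{\varrho_0,\varrho(\beta_0)\}<\sqrt{(1-e_1)(1-e_2)} .
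\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] The best radius that does not depend on $I_2$ is $\max\{\varrho(\alpha_0),\varrho(\beta_0)\}$.
\item[(ii)] If $e_2\le3/4$, then $\sup_{\lambda\in\Omega\setminus\R}|\lambda-1|\ge\varrho_0$. In this case \eqref{main} is optimal for the complete data whenever $\varrho(\beta_0)\le\varrho_0$, and in particular whenever $\beta_0=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The proof has four steps. The first two give the bound and the last two its optimality.

\smallskip
\emph{1. Reduction to an endpoint of $I_0$.}
By \eqref{floor} we may assume $\rho>f_1\delta$. By \eqref{balance}, $x_1\ne0$, so we normalize $\|x_1\|=1$. Put $W=\rho\|x_2\|^2$ and $f=1-\gamma_2\le f_2$. Let $\nu$ be the positive measure on $I_0$ obtained by adding a mass $\gamma_1-e_1$ at the point $1$ to the spectral measure of $E_0$ at $x_0$. Then \eqref{balance} reads
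\begin{equation}\label{moments}
\nu(I_0)+W=f_1,\qquad \int(1-\gamma)\,d\nu(\gamma)+fW=\rho .
\end{equation}
The equation $(E_0-\lambda I)x_0=\mu R_1^*x_1$ gives
\[
\int|\lambda-\gamma|^2d\nu(\gamma)=\rho\bigl(\|R_1^*x_1\|^2+\gamma_1-e_1\bigr)=\rho(s_1-e_1)\ge\rho\,r_1^->0 .
\]
If $f\le\delta$, then \eqref{moments} would give $\rho\le f_1\delta$. Hence $f>\delta$, that is, $\gamma_2<\alpha_0$. By \eqref{moments},
\begin{equation}\label{first}
\int(\gamma-\gamma_2)\,d\nu(\gamma)=f_1f-\rho>0 .
\end{equation}
The function $|\lambda-\gamma|^2/(\gamma-\gamma_2)$ of $\gamma$ is affine plus $|\lambda-\gamma_2|^2/(\gamma-\gamma_2)$, so it is convex on $I_0$. It attains its maximum at an endpoint $\gamma\in\{\alpha_0,\beta_0\}$, and for this endpoint
\begin{equation}\label{endpoint}
\rho\,r_1^-\le\frac{f_1f-\rho}{\gamma-\gamma_2}\,|\lambda-\gamma|^2 .
\end{equation}
Since $\rho>f_1(1-\gamma)$ and $\gamma_2\ge e_2$,
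\[
\frac{f_1f-\rho}{\gamma-\gamma_2}=f_1-\frac{\rho-f_1(1-\gamma)}{\gamma-\gamma_2}\le\frac{f_1f_2-\rho}{\gamma-e_2}.
\]
Together with $|\lambda-\gamma|\le|\mu|+|1-\gamma|$, this proves $|\mu|\le\varrho(\gamma)$.

\smallskip
\emph{2. The endpoint $\alpha_0$.}
It remains to prove $|\mu|\le\varrho_*$ when \eqref{endpoint} holds with $\gamma=\alpha_0$. By \eqref{first}, $\nu(I_0)\le(f_1f-\rho)/(f-\delta)$, so $W\ge(\rho-f_1\delta)/(f-\delta)$. The last equation of \eqref{scal} gives $|\mu-f|^2W=\rho t_2^2\le\rho(\beta_2-1+f)$. Therefore
\[
|\mu-\delta|^2\ge\frac{\rho(f-\delta)\,r_1^-}{f_1f-\rho},\qquad
|\mu-f|^2\le\frac{\rho(f-\delta)(\beta_2-1+f)}{\rho-f_1\delta}.
\]
Inserting these in \eqref{elim} and dividing by $\rho(f-\delta)$ yields $\Psi(\rho;f)\le1$. Hence $\Psi(\rho;f_2)\le1$ and $\rho\le\varrho_*^2$. This proves \eqref{main}.

\smallskip
\emph{3. Proof of (i).}
The stated radius is valid by \eqref{main}. By \eqref{floor}, it suffices to approach $\varrho(\gamma)$ for an endpoint $\gamma\ne1$. Use \eqref{r1r2} with $1-\gamma$ in place of $\delta$ and with $\rho=p^2$, and define $\tau=\tau(p)$ by the linear equation $r_1=r_1^-$. Let $\varepsilon$ be the sign of $1-\gamma$. Then $r_1$ decreases in $\varepsilon\tau$. By \eqref{quartic}, $\varepsilon\tau(p)>-p$ for $0<p<\varrho(\gamma)$, with equality at $p=\varrho(\gamma)$.

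For $p$ slightly below $\varrho(\gamma)$ we thus have $|\tau|<p$, and $r_2>0$ by \eqref{floor}. Lemma~\ref{scalar} gives a scalar system with $s_0=\gamma$, $s_1=\alpha_1$, $s_2=e_2+r_2$ and a nonreal eigenvalue with $|\mu|=p$.

\smallskip
\emph{4. Proof of (ii).}
Use the family of step 3 with $\gamma=\alpha_0$. A member is admissible for the given $I_2$ if $f_2\le r_2\le r_2^+$.

Suppose first that $\varrho_*<\varrho(\alpha_0)$, and take $p=\varrho_*$. Then $\tau>-p$, and \eqref{id1} gives $r_2=r_2^+\ge f_2$. By \eqref{id2}, $2\tau<1-\alpha_1$. Since $4f_2\ge1$, \eqref{floor} gives $(1-\alpha_1)^2\le4f_2(1-\alpha_1)<4p^2$. Hence $|\tau|<p$, and $\varrho_*$ is attained.

Suppose next that $\varrho(\alpha_0)\le\varrho_*$. For $p$ slightly below $\varrho(\alpha_0)$ we have $\Psi(p^2;f_2)<1$, so $r_2<r_2^+$ by \eqref{id1}. At $p=\varrho(\alpha_0)$, put $g=f_1f_2-p^2$. Equation \eqref{quartic} gives
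\[
(p+\delta)^2g\le p^2f_1f_2=p^2(g+p^2),
\]
whence $\delta g/p^2\le p/2$. At this point $\tau=-p$, so \eqref{id2} gives $r_2\ge f_2+3p/2$. By continuity, $r_2>f_2$ for $p$ slightly smaller.

The statement about $\beta_0=1$ follows from \eqref{floor}.
\end{proof}

For instance, let $e_1=e_2=0$, $I_0=[0.9,1]$ and $I_1=I_2=[0.9,1.1]$. The estimate \eqref{old} gives radius $1$. The optimal radius is $\varrho_*=0.530\ldots$, whose square solves $\rho(\rho-0.1)^2=0.01(1-\rho^2)$.

All extremal systems found so far are scalar. One might therefore expect the optimal radius to be given in every case by the parameter-dependent cubic of \cite{BBMH,BFM}, which is the characteristic polynomial of a scalar system. This is false.

\begin{Example}\label{example}
Let $I_0=[1,2]$, $I_1=[1,50]$, $I_2=\{1\}$ and $e_1=e_2=0$. Consider an admissible scalar system with a nonreal eigenvalue, in the notation of Lemma~\ref{scalar}. Then $-1\le\delta\le0$, $r_1\ge f_1$ and $r_2=f_2$, and $0<f_1,f_2\le1$ by \eqref{balance}. Thus $X,W>0$, and \eqref{id1} gives
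\[
\frac{\rho}{1-\rho}\le\frac{\rho}{f_1f_2-\rho}\le\frac{\delta^2f_1f_2}{\rho(\rho+f_1|\delta|)}\le\frac1{\rho(1+\rho)} .
\]
Hence $\rho^3+\rho^2+\rho\le1$, and so $\rho<0.55$.

However, $\lambda=0.3+0.3i$, for which $\rho=0.58$, belongs to $\Omega$. In Theorem~\ref{exact} take $\gamma_0=2$, $\gamma_1=\gamma_2=g_1=0$ and
\[
t_1^2=\frac{0.21\cdot2.98}{0.58},\qquad t_2^2=\frac{0.79\cdot0.18}{0.58},\qquad g_2^2=1-t_2^2 .
\]
By Lemma~\ref{scalar}, \eqref{scal} has a solution with $\xi_1=1$, $|\xi_0|^2=0.21$ and $|\mu\xi_2|^2=0.79$. Condition \eqref{height} is trivial for $k=0$. For $k=1$ it holds because
\[
0.79\,g_2^2<0.6<0.75<0.21\,(50-t_1^2)(1-t_1^{-2})=H_1^2 .
\]
\end{Example}

\subsection{Real eigenvalues}

We return to general $N$. For parameters $s_k\in I_k$ and $e_k\le\gamma_k\le s_k$, define
\[
\pi_{-1}=1,\qquad \pi_0=s_0-\lambda,\qquad
\pi_k=(\gamma_k-\lambda)\pi_{k-1}+(1-\lambda)(s_k-\gamma_k)\pi_{k-2}.
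\]
With $\varphi(m)=(1-\lambda)/(m-\lambda)$, we have $\pi_k/\pi_{k-1}=m_k-\lambda$, where
\[
m_0=s_0,\qquad m_k=\gamma_k+(s_k-\gamma_k)\varphi(m_{k-1}),
\]
as long as no denominator vanishes. Likewise, the pivots of block elimination in \eqref{eig} are $M_k-\lambda I$, where
\[
M_0=E_0,\qquad M_k=E_k+R_k\varphi(M_{k-1})R_k^* .
\]
The inclusion in part (i) below follows the Rayleigh quotient technique of \cite{BBMH,BFM,BMPP1,BMPP2}.

\begin{Theorem}\label{real}
\textup{(i)} A real $\lambda$ belongs to $\Omega$ if and only if $\pi_k(\lambda)=0$ for some $k\le N$ and some choice of the parameters. All such $\lambda$ are positive.

\textup{(ii)} Suppose that $1\in I_k$ for all $k$, and take $\gamma_j=e_j$ for all $j$. Let $\lambda_+$ be the largest real root of $\pi_0,\dots,\pi_N$ formed with $s_j=\beta_j$. Let $\lambda_-$ be the smallest real root of $\pi_0,\dots,\pi_N$, where $\pi_k$ is formed with the alternating choice $s_k=\alpha_k$, $s_{k-1}=\beta_{k-1}$, $s_{k-2}=\alpha_{k-2},\dots$. Then
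\[
\min(\Omega\cap\R)=\lambda_-,\qquad\max(\Omega\cap\R)=\lambda_+ .
\]
\end{Theorem}

\begin{proof}
(i) Every root of $\pi_k$ is an eigenvalue of an admissible scalar system with $R_{k+1}=0$. Conversely, suppose that $\lambda$ is not a root for any $k$ or any parameters. The values of $m_k$ then form a compact interval $J_k$ that does not contain $\lambda$.

We claim that $\sigma(M_k)\subset J_k$. This holds for $k=0$. If it holds for $k-1$, then $\varphi(M_{k-1})$ is Hermitian with spectrum in the interval $\varphi(J_{k-1})$. For a unit vector $v$ there is thus some $m\in J_{k-1}$ with
\[
v^*M_kv=v^*E_kv+\|R_k^*v\|^2\varphi(m)\in J_k.
\]
This proves the claim. All pivots are therefore invertible, and $\lambda\notin\Omega$. For $\lambda\le0$, the recurrence gives $\pi_k(\lambda)>0$.

(ii) By (i), $\lambda_\pm\in\Omega$. Observe that $m_k-e_k$ is a combination of $\varphi(1)=1$ and $\varphi(m_{k-1})$ with nonnegative weights whose sum lies in $[r_k^-,r_k^+]$.

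Let $\lambda>\lambda_+\ge1$, and put
\begin{equation}\label{bk}
b_0=\beta_0,\qquad b_k=e_k+r_k^+\varphi(b_{k-1}).
\end{equation}
Beyond its largest real root, $\pi_k$ has sign $(-1)^{k+1}$, so $b_k<\lambda$. The function $\varphi$ is positive and increasing on $(-\infty,\lambda)$. By induction, $b_k\ge1$ and $m_k\le b_k<\lambda$ for all parameters. Hence $\lambda\notin\Omega$.

Let $\lambda<\lambda_-\le1$, and put $l_0=\alpha_0$, $u_0=\beta_0$ and
\[
l_k=e_k+r_k^-\varphi(u_{k-1}),\qquad u_k=e_k+r_k^+\varphi(l_{k-1}).
\]
Now $\varphi$ is positive and decreasing on $(\lambda,\infty)$. We show by induction, for all $\lambda<\lambda_-$ simultaneously, that $l_k>\lambda$ and that $[l_k,u_k]$ contains $1$ and every value of $m_k$. The containment follows from the observation above. The function $l_k-\lambda$ is continuous on $(-\infty,\lambda_-)$ and positive for $\lambda<0$. It equals $\pi_k/\pi_{k-1}$ for the alternating choice that ends with $\alpha_k$, so it has no zero on this interval. This completes the induction, and again $\lambda\notin\Omega$.
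\end{proof}

\begin{Remark}
For $N=2$, the interval $[\lambda_-,\lambda_+]$ is strictly contained in that of \cite[Theorem~2]{BFM}. The roots of $\pi_k$ have positive real parts and sum $s_0+\dots+s_k$, so $\lambda_+<\beta_0+\beta_1+\beta_2$. The estimates $l_1\ge\alpha_1(1-\lambda)/\beta_0$ and $l_2\ge e_2$, for $\lambda\ge0$, give
\[
\lambda_-\ge\min\{\alpha_0,\ e_2,\ \alpha_1/(\alpha_1+\beta_0)\}.
\]
This is at least the lower bound of \cite{BFM}, because $\gamma^S_{\min}\ge\lambda_{\min}(R_1R_1^*)$.
\end{Remark}

\begin{Corollary}\label{disc}
Let $1\in I_k$ for all $k$. The stationary iteration with iteration matrix $I-\cP^{-1}\cA$ converges for every admissible system if and only if $\lambda_+<2$. If also $\alpha_k+\beta_k\ge2$ for all $k$, as for intervals symmetric about $1$, then $\max_{\lambda\in\Omega}|\lambda-1|=\lambda_+-1$.
\end{Corollary}

\begin{proof}
The first statement follows from Theorems~\ref{simple} and~\ref{real}. For the second, let $|\mu|>\lambda_+-1$, and let $\eta_k=b_k-1$, with \eqref{bk} evaluated at the real point $1+|\mu|$. Then $0\le\eta_k<|\mu|$ and
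\[
\eta_k=\beta_k-1+r_k^+\frac{\eta_{k-1}}{|\mu|-\eta_{k-1}}.
\]
At $\lambda=1-\mu$ we have
\[
M_k-I=\overline S_k-I-R_k(M_{k-1}-I)\bigl(\mu I+M_{k-1}-I\bigr)^{-1}R_k^*.
\]
Since $\|\overline S_k-I\|\le\beta_k-1$ and $\|R_k\|^2\le r_k^+$, induction gives $\|M_k-I\|\le\eta_k<|\mu|$. Hence all pivots are invertible, and $\lambda\notin\Omega$.
\end{proof}

\section{Convergence of GMRES}\label{sec:gmres}

For a single nonnormal matrix, the eigenvalues do not control GMRES \cite{GPS}. Dimension-independent estimates for triangular preconditioners are usually obtained from the field of values, under a scaling or accuracy condition on the inner approximations; see, e.g., \cite{KS,Adler}. We show that \eqref{adm} alone is enough.

Consider full right-preconditioned GMRES, with residuals minimized and measured in the norm $\|\cP_D^{-1/2}\cdot\|$. This is Euclidean GMRES for $T=\overline\cA\,\overline\cP^{-1}$. Let $G_j$ be the supremum of the relative residual norm at step $j$, over all real admissible systems and all initial residuals. Define
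\[
\epsilon_j=\inf\Bigl\{\max_{\lambda\in\Omega}|\psi(\lambda)|:\ \psi\in\R[z],\ \deg\psi\le j,\ \psi(0)=1\Bigr\},\qquad
\kappa=\inf_{j\ge1}\epsilon_j^{1/j}.
\]
The proof below combines Lemma~\ref{compress} with the standard contour integral estimate \cite{TE} and with the duality argument used for normal matrices in \cite{GG}.

\begin{Theorem}\label{gmres}
For any $N$ and any data, $\kappa<1$. For every $q\in(\kappa,1)$ there is a constant $C_q$, depending only on $q$ and the data, such that
\[
\kappa^j\le G_j\le C_q\,q^j,\qquad j\ge1 .
\]
In particular, $\lim_{j\to\infty}G_j^{1/j}=\kappa$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{compress} and Theorems~\ref{simple} and~\ref{real}(i), $\Omega$ is a compact subset of the open right half-plane. Hence $\max_\Omega|1-t\lambda|<1$ for small $t>0$, and $\kappa<1$.

For the upper bound, choose $\ell$ and $\psi$, with $\deg\psi\le\ell$ and $\psi(0)=1$, such that $|\psi|<q^\ell$ on $\Omega$. Choose a cycle $\Gamma$ in $\{|\psi|<q^\ell\}\setminus\Omega$ that winds once around each point of $\Omega$. For $\zeta\in\Gamma$ and every admissible system,
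\[
\|(T-\zeta I)^{-1}\|=\|\overline\cP(\overline\cA-\zeta\overline\cP)^{-1}\|\le\frac{1+\max_k\sqrt{\beta_k}}{\min_\Gamma d}=:K,
\]
and $K<\infty$ by Lemma~\ref{compress}. Cauchy's formula gives $\|\psi(T)^i\|\le K\operatorname{length}(\Gamma)\,q^{\ell i}/(2\pi)$. Taking $i=\lfloor j/\ell\rfloor$ proves the upper bound.

For the lower bound, let $0<t<\epsilon_j$, and let $\psi$ range over the polynomials in the definition of $\epsilon_j$. The closed sets $\{\psi:|\psi(\lambda)|\le t\}$, $\lambda\in\Omega$, have empty intersection, and any $j+1$ of them with distinct $\lambda$ have compact intersection. Hence there are finitely many $\lambda_1,\dots,\lambda_n\in\Omega$ with $\max_i|\psi(\lambda_i)|>t$ for every $\psi$.

The convex set $\{y\in\R^n:\text{some }\psi\text{ satisfies }|\psi(\lambda_i)|^2\le y_i\text{ for all }i\}$ is then disjoint from $(-\infty,t^2)^n$. A separating hyperplane gives weights $\theta_i\ge0$, with sum $1$, such that $\sum_i\theta_i|\psi(\lambda_i)|^2\ge t^2$ for every $\psi$.

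For each $i$, take a real admissible system whose matrix $T$ has a unit eigenvector $z_i$ for $\lambda_i$. The blockwise direct sum of two copies of each of these systems is admissible. Let its initial residual $z$ have the components $\sqrt{\theta_i}\operatorname{Re}z_i$ and $\sqrt{\theta_i}\operatorname{Im}z_i$. Then $\|z\|=1$ and
\[
\|\psi(T)z\|^2=\sum_i\theta_i|\psi(\lambda_i)|^2\ge t^2
\]
for every $\psi$. Thus $G_j\ge\epsilon_j\ge\kappa^j$.
\end{proof}

Under the hypotheses of Theorem~\ref{radius}, $\Omega$ lies in the disc with diameter $[l,u]$, where $l=\min\{\lambda_-,1-\varrho\}$ and $u=\max\{\lambda_+,1+\varrho\}$. This gives the explicit estimate $\kappa\le(u-l)/(u+l)$. If GMRES is run in the Euclidean norm of the original variables, the upper bound of Theorem~\ref{gmres} holds with the additional factor $\operatorname{cond}(\cP_D)^{1/2}$.

\section{Comparison on the poroelasticity test cases}\label{sec:num}

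Three configurations of the two-dimensional cantilever problem in \cite{BFM} satisfy \eqref{hyp}. Two use mixed finite elements (MFE) and one uses mixed hybrid finite elements (MHFE). Table~\ref{tab} compares the upper bounds for the real eigenvalues. We have not repeated the experiments: $\lambda_+$ is evaluated from the rounded indicators printed in \cite{BFM}, as the largest solution of
\[
\lambda=\beta_1+(\beta_1-e_1)\frac{\beta_0-1}{\lambda-\beta_0}+(\beta_2-e_2)\frac{\lambda-1}{\lambda-e_2}.
\]

\begin{table}[ht]
\centering
\caption{Upper bounds for the real eigenvalues. All columns except $\lambda_+$ are taken from \cite{BFM}.}\label{tab}
\smallskip
\begin{tabular}{l|ccccc|ccc}
&$\beta_0$&$\beta_1$&$\beta_2$&$e_1$&$e_2$&bound of \cite{BFM}&$\lambda_+$&true value\\\hline
MFE, $\cP^{(1)}$&1.035&3.515&1.030&0.0053&0.995&5.5536&3.598&3.4649\\
MFE, $\cP^{(2)}$&1.035&1.489&1.001&0.0047&0.993&3.5249&1.591&1.4321\\
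MHFE&1.035&1.086&1.186&0.0031&0.795&3.3065&1.447&1.0346
\end{tabular}
\end{table}

In these tests $\alpha_0\approx5\times10^{-5}$ is smaller than $e_2$. By Remark~\ref{easy}, the optimal radius for the nonreal eigenvalues is $\sqrt{(1-e_1)(1-\alpha_0)}$. It is only slightly smaller than the radius in \eqref{old}, and no further reduction is possible from these data.

\section{Conclusions}

For inexact block triangular preconditioners satisfying \eqref{adm}, we have shown the following.
\begin{itemize}
\item For any number of blocks, the set of possible eigenvalues is given exactly by the scalar conditions \eqref{scal}--\eqref{height}.
\item For three blocks, the nonreal eigenvalues lie in an explicit circle that does not depend on the eigenvectors. It is optimal in the cases listed in Remark~\ref{easy} and Theorem~\ref{radius}.
\item When every interval contains $1$, the extreme real eigenvalues are roots of explicit polynomials, and both are attained.
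\item GMRES in the $\cP_D^{-1}$ norm converges at a rate independent of the dimension, and its worst-case asymptotic factor is that of the eigenvalue region.
\end{itemize}
Outside the listed cases, the optimal radius for the nonreal eigenvalues is determined by Theorem~\ref{exact}, but we have no closed formula for it. Example~\ref{example} shows that scalar systems cannot always supply one. The constant $C_q$ in Theorem~\ref{gmres} is not explicit.

Finally, \cite{BFM} also records separate spectral intervals for $E_k$ and $R_kR_k^*$, which our data include only through the bounds $e_k$. The compression in Lemma~\ref{compress} preserves these intervals too. For three blocks, the exact region for those richer data is therefore the union of the spectra of the compatible complex systems of order at most $6$.

\end{document}
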